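\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Mc}{\mathcal{M}_c}

\title{Encoding the Phase of Gravitational Waves\\ on Quantum Computers with 13 Entangling Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum algorithms for gravitational-wave analysis need states that hold the waveform phase, because the phase identifies the source. The shortest circuits reported for complete waveforms use 13 CNOT gates, but they remove the phase of each target beforehand and restore it classically. Keeping the phase has required 247 CNOT gates for GW170817 and 502 for a subsolar-mass binary. We show that 13 CNOT gates suffice with the phase kept. We space the frequency bins so that a change of chirp mass acts as a layer of single-qubit rotations, and what remains is close to a matrix product state of bond dimension 2. One fixed map, which preserves inner products, then decodes a whole range of sources. For 3.5 post-Newtonian waveforms with tides, we prove an overlap of at least 0.990 over the entire GW170817 parameter range of the earlier work, and at least 0.991 over a subsolar range. The circuits entangle 8 of their 12 and 13 qubits, respectively, and use 19 and 38 times fewer CNOT gates than the earlier circuits that keep the phase. A leading-order inspiral of any chirp mass reaches an overlap of 0.996 with no entangling gate. We give an error bound for arbitrary smooth waveforms, and prove that uniform and logarithmic frequency grids require a growing bond dimension.
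\end{abstract}

\section{Introduction}

A quantum algorithm that works with amplitude-encoded gravitational waveforms must first load them. Binary neutron star signals occupy $10^5$ or more frequency nodes, and exact preparation of almost any state of $n$ qubits takes at least $(2^n-n-1)/2$ CNOT gates \cite{Iten}. Even after compression to 8 or 9 qubits, this is 124 or 251 gates. Much shorter circuits must use the structure of the signal.

Nearly all the information about the masses and tidal deformabilities of an inspiraling binary lies in the phase. The normalized amplitude is close to $f^{-7/6}$ for every source. In contrast, changing the chirp mass $\Mc$ from $1.18$ to $1.22\,M_\odot$ moves the phase at 20~Hz by about 700 radians. States that are to distinguish sources must carry these phase differences.

Hayes et al.\ \cite{Hayes} prepared the phase with quantum arithmetic, in a simulation with 64 frequency points. Qi \cite{Qi} gave the first hardware encoding of complete waveforms, using reduced order quadrature (ROQ) to represent GW170817 on 8 qubits and a binary with $\Mc=0.2\,M_\odot$ on 9 qubits. Exact preparation of these complex vectors took 247 and 502 CNOT gates, and the measured state fidelities were about 0.05 or less. Truncating the GW170817 vector to a matrix product state (MPS) of bond dimension 2 gave a theoretical fidelity of only 0.412. Qi then multiplied the vector by $f^{7/6}$ and removed the target's own phase, which reduced the cost to 13 CNOT gates and raised the measured fidelity to about 0.91. The phase, however, is then supplied by the waveform model during reconstruction. For an amplitude proportional to $f^{-7/6}$, every source yields the same quantum state. Restoring the phase coherently was left open.

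Here we keep all dependence on the source in the quantum state, at the same cost of 13 CNOT gates. Several ingredients are known. Dividing a family of waveforms by one reference underlies heterodyning and relative binning \cite{Cornish,Zackay}. The linearity of the inspiral phase in its coefficients is used in template placement and in the fast chirp transform \cite{Owen,Jenet}, and unitary warping of an axis is standard in signal processing \cite{Baraniuk}. Sampled plane waves are product states \cite{Khoromskij}, and piecewise polynomials on geometric meshes have small bond dimension \cite{Kazeev,Marcati}. Our contribution is a frequency coordinate in which these properties hold together for a whole range of sources, with an accuracy guarantee for every source in the range. All results are analytical. We report no hardware experiments or simulations.

\section{Results}

We normalize waveforms in the inner product $\langle h_1,h_2\rangle=\int h_1^*h_2\,df$. A \emph{decoder} is a linear map $W$ from $n$ qubits to waveforms that preserves inner products. The accuracy of a state $|\psi\rangle$ for a waveform $h$ is the overlap
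\[
O=|\langle W\psi,h\rangle|.
\]
We require one decoder for the whole parameter range. If $W$ could depend on the target, setting $W|0\cdots0\rangle=h$ would give $O=1$ with no gates. With $W$ fixed, inner products between states equal those between their decoded waveforms.

\subsection{The chirp coordinate and preparation without entangling gates}

Choose a reference phase $\Psi_{\rm ref}(f)$ and a piecewise smooth map $\xi(f)$ of the frequency band onto $[0,1]$ with $d\xi/df<0$. We call $\xi$ the chirp coordinate. Divide $[0,1]$ into $2^n$ equal bins $I_j$ with midpoints $\xi_j$, and define
\begin{equation}
(W|j\rangle)(f)=2^{n/2}\,|d\xi/df|^{1/2}\,e^{i\Psi_{\rm ref}(f)}\,\mathbf 1_{I_j}(\xi(f)).
\label{eq:decoder}
\end{equation}
These functions are orthonormal, so $W$ is a decoder. For any real $\tau$, a waveform can be written as
\begin{equation}
h(f)=|d\xi/df|^{1/2}\,e^{i\Psi_{\rm ref}(f)}\,e^{i\tau\xi}\,g(\xi),
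\qquad \int_0^1|g|^2d\xi=1.
\label{eq:envelope}
\end{equation}
We call $e^{i\tau\xi}$ the carrier and $g$ the envelope. Since $\xi_j$ is an affine function of the bits of $j$, the carrier is applied, up to a global phase, by
\begin{equation}
Z_\tau=\bigotimes_{k=1}^n\operatorname{diag}\bigl(1,e^{i\tau2^{-k}}\bigr).
\end{equation}
This needs no entangling gate, however large $\tau$ is.

The leading-order inspiral above a frequency $f_0$ shows why this helps. It is $h\propto f^{-7/6}e^{i\tau x}$, where $x=(f/f_0)^{-5/3}$ and $\tau=\frac3{128}(\pi\Mc f_0)^{-5/3}$ in units $G=c=1$. Take $\xi=x$ and $\Psi_{\rm ref}=0$. The entire chirp becomes the carrier, and the envelope $g=\sqrt{4/5}\,x^{-1/10}$ is nearly flat. As $\tau2^{-n}\to0$, the product state $Z_\tau|+\rangle^{\otimes n}$ has
\[
O^2\to\Bigl(\int_0^1g\,dx\Bigr)^2=\frac{80}{81}
\]
for every chirp mass.

We improve on this by giving each of the first $m$ octaves of $\xi$ its own complex coefficient:
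\begin{equation}
|\psi\rangle=Z_\tau\Bigl[\sum_{k=1}^m a_k|0^{k-1}1\rangle|+\rangle^{\otimes(n-k)}
+a_{m+1}|0^m\rangle|+\rangle^{\otimes(n-m)}\Bigr].
\label{eq:state}
\end{equation}
Replacing $x^{-1/10}$ by its mean retains the fraction $80/81$ of its squared norm on $[0,2^{-m}]$. On any octave it retains the fraction
\[
F_1=\frac{80}{81}\,\frac{2(1-2^{-9/10})^2}{1-2^{-4/5}}\approx0.99961.
\]
Hence $O^2\to F_1(1-2^{-4m/5})+\frac{80}{81}2^{-4m/5}$. For $m=1$ the state is still a product state, and the limiting overlap exceeds 0.996. For $m=8$ it exceeds 0.9997.

\subsection{MPS preparation of arbitrary waveforms}

For a general waveform, the envelope contains the amplitude and the phase not absorbed by the reference and the carrier. To control the accuracy, divide each octave $[2^{-k},2^{1-k}]$, $1\le k\le m$, into $2^s$ equal cells, and let $[0,2^{-m}]$ be one further cell. Consider the states $Z_\tau|c\rangle$, where the amplitudes of $|c\rangle$ are constant on each cell. We prepare the normalized projection of $W^\dagger h$ onto their span. Its coefficients are $m2^s+1$ one-dimensional integrals, and for $s=0$ it has the form \eqref{eq:state}.

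\begin{theorem}\label{thm:general}
Let $m\ge2$, $s\ge0$ and $n\ge m+s$. Suppose that the envelope $g$ is absolutely continuous on $[2^{-m},1]$, and put
\[
w=\int_0^{2^{-m}}|g|^2d\xi,\qquad
D^2=\int_{2^{-m}}^1\xi^2|g'|^2d\xi,\qquad
\lambda_s=\Bigl[\frac14+\frac{\pi^2}{\ln^2(1+2^{-s})}\Bigr]^{-1}.
\]
If $\theta=|\tau|2^{-n-1}\le1$ and $w+\lambda_sD^2<1$, the prepared state has
\begin{equation}
O\ \ge\ \Bigl(1-\frac{\theta^2}6\Bigr)\sqrt{1-w-\lambda_sD^2}\;-\;\frac{2^{m-n}\,\theta D}{\sqrt3\,\pi}.
\label{eq:bound}
\end{equation}
Its bond dimension is at most $2^{\lfloor s/2\rfloor}+2^{\lceil s/2\rceil}$, and only the first $m+s$ qubits can be entangled. It is prepared without auxiliary qubits by $2m-3$ CNOT gates if $s=0$, and by $\mathcal O((m+s)2^s)$ CNOT gates in general.
\end{theorem}

The constants satisfy $\lambda_0<0.0481$ and $\lambda_s\le4^{-s}/\pi^2$. A mismatch of order $\epsilon$ is therefore reached with $w\le\epsilon$, $2^s$ of order $1+D/\sqrt\epsilon$, and enough qubits. The CNOT count does not depend on $\tau$ or on the size of the original frequency grid. Doubling $\tau$ at fixed envelope costs one more unentangled qubit.

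\subsection{GW170817 and subsolar-mass waveforms with 13 CNOT gates}

We apply Theorem~\ref{thm:general} to the TaylorF2 model above $f_0=20$~Hz. The phase contains the nonspinning terms through 3.5 post-Newtonian (PN) order and the leading spin--orbit and tidal terms. Both aligned spins equal 0.05, as in the waveforms of \cite{Qi}, and the coalescence time is fixed. We consider two ranges:
\begin{align*}
\text{GW170817:}&\quad \Mc/M_\odot\in[1.18,1.22],&m_2/m_1&\in[0.7,1],&\Lambda_{1,2}&\in[0,1000];\\
\text{subsolar:}&\quad \Mc/M_\odot\in[0.1995,0.2005],&m_2/m_1&\in[0.8,1],&\Lambda_{1,2}&\in[0,5000].
\end{align*}
The first is the full range of the GW170817 basis in \cite{Qi}, with its band ending at 1024~Hz. The second has the chirp masses and deformabilities of the subsolar basis and a narrower range of mass ratios. Its band may end at any frequency from 1024~Hz upward. The ranges contain the parameters of both sources encoded in \cite{Qi}.

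The chirp coordinate is now $(f/f_0)^{-5/3}$ with a small correction, which absorbs the first-order dependence of the 1PN, 1.5PN and 2PN terms on chirp mass.

\begin{theorem}\label{thm:ranges}
For each of the two ranges there is one decoder under which every waveform in the range is encoded by a state \eqref{eq:state} with $m=8$. The overlap is at least $0.990$ on 12 qubits for the GW170817 range, and at least $0.991$ on 13 qubits for the subsolar range. Each circuit has 13 CNOT gates in 7 layers, acting on neighbors in a chain of 8 qubits. The other bounds in Table~\ref{tab:results} also hold.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{\textbf{Preparation costs and guaranteed overlaps.} Each bound holds for every waveform in the stated range, without hardware noise. The narrow ranges restrict only the chirp mass, to $1.2\pm0.0025\,M_\odot$ and $0.2\pm0.00005\,M_\odot$. They still contain the two sources of \cite{Qi}.}
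\label{tab:results}
\begin{tabular}{lccrcc}
\toprule
State preparation & Phase in state & Qubits & CNOTs & Bound on $|\tau|$ & $O$\\
\midrule
\multicolumn{6}{c}{\textbf{GW170817}}\\
exact ROQ \cite{Qi} & yes & 8 & 247 & & $\approx1$\\
compact MPS \cite{Qi} & no & 8 & 13 & & \\
this work, full range & yes & 12 & 13 & 362 & $\ge0.990$\\
this work, full range & yes & 10 & 13 & 362 & $\ge0.981$\\
this work, narrow range & yes & 8 & 13 & 46 & $\ge0.981$\\
\midrule
\multicolumn{6}{c}{\textbf{Subsolar}}\\
exact ROQ \cite{Qi} & yes & 9 & 502 & & $\approx1$\\
compact MPS \cite{Qi} & no & 9 & 13 & & \\
this work, $m_2/m_1\ge0.8$ & yes & 13 & 13 & 1050 & $\ge0.991$\\
this work, narrow range & yes & 9 & 13 & 106 & $\ge0.987$\\
\bottomrule
\end{tabular}
\end{table}

Different sources use the same CNOT gates and differ only in the rotation angles. The state covers the complete band, but the proof gives no credit to the last cell, which lies above 557~Hz. The guarantees thus hold for any phase above that frequency.

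\subsection{Comparison with other frequency grids}

A fixed reference phase is not enough by itself to keep the bond dimension small. Suppose that node $j$ has chirp coordinate $\Xi(j2^{-n})$. A change of the leading phase coefficient by $\tau$ then gives the amplitudes
\begin{equation}
\psi_j(\tau)=\gamma_j\,e^{i\tau\Xi(j2^{-n})},
\label{eq:other}
\end{equation}
where the complex unit vector $\gamma$ includes any fixed preconditioning.

\begin{theorem}\label{thm:lower}
Let $\Xi\in C^2[0,1]$ satisfy $|\Xi''|\ge\kappa>0$, and let $|\gamma_j|^2\le\beta2^{-n}$ for all $j$. Suppose that every state \eqref{eq:other} with $|\tau|\le\tau_0$ has fidelity at least $F$ with an MPS of bond dimension $\chi$, in the natural order of the bits. Then, for every integer $1\le\ell\le n/2$,
\[
\frac{F^2}{\chi}\le\beta^2\Bigl(\frac2{2^\ell}+\frac{16\,\ell\,2^\ell}{\kappa\tau_0}\Bigr).
\]
\end{theorem}

For fixed $F$, $\beta$ and $\kappa$, and $2^n\ge\kappa\tau_0$, optimizing $\ell$ gives $\chi=\Omega(\sqrt{\tau_0/\log\tau_0})$. This is close to the known square-root upper bound for bandlimited functions \cite{Lindsey}. The theorem applies to uniform and logarithmic grids on a finite band, because $f^{-5/3}$ has a positive second derivative in both $f$ and $\ln f$. Our grid avoids the obstruction because its $\Xi$ is affine.

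\section{Discussion}

The large phase differences between inspiral waveforms need not be paid for in entangling gates. In the chirp coordinate, hundreds of radians are applied by single-qubit rotations, and nine complex coefficients describe the amplitude and the remaining phase. Our circuit has the same 13 entangling gates in 7 layers as the one Qi ran on IBM Heron processors. Its rotation angles differ and it may use more qubits, so its hardware fidelity remains to be measured.

Because the decoder is fixed and preserves inner products, the states can be compared directly. Preparing one waveform and undoing the preparation of another takes 26 CNOT gates. The probability of the all-zero outcome is then the squared overlap of the two decoded waveforms. Likewise, the correlation of data $d$ with a decoded template is $\langle W^\dagger d|\psi\rangle$, where $W^\dagger d$ is the same for all templates. The data must still be loaded, and we claim no computational advantage for a complete analysis.

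Theorem~\ref{thm:ranges} concerns TaylorF2, whereas \cite{Qi} used IMRPhenomPv2\_NRTidalv2, for which we have not evaluated $D$. The bounds tolerate changes to the phase model. A term common to all sources is absorbed by the reference. A source-dependent term $Q$ with $\|\partial Q\|_*\le0.3$, in the notation of Methods, leaves $O\ge0.98$ on 12 and 13 qubits. For comparison, the largest tidal deviation from the GW170817 reference has norm 0.19.

We weight frequency uniformly, as \cite{Qi} does for GW170817; its subsolar overlaps weight multiband points equally. The subsolar basis there also extends to $m_2/m_1=0.2$, which our 13-gate guarantee does not reach. Wider ranges, varying spins, time shifts and whitening by a detector noise spectrum are covered by Theorem~\ref{thm:general}, but may require larger $m$ or $s$.

\section{Methods}

\subsection{Waveform overlap}

We first prove \eqref{eq:bound}. On a cell $[a,b]$ with $a>0$, let $\bar g$ be the mean of $g$. The best constant in
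\[
\int_a^b|g-\bar g|^2d\xi\le\frac1\mu\int_a^b\xi^2|g'|^2d\xi
\]
is given by the first nonzero Neumann eigenvalue $\mu$ of $-(\xi^2g')'=\mu g$. For an eigenfunction, $V=\xi^2g'$ solves $\xi^2V''=-\mu V$ and vanishes at both ends. The lowest solution is $V=\sqrt\xi\,\sin[\pi\ln(\xi/a)/\ln(b/a)]$, so $\mu=\frac14+\pi^2/\ln^2(b/a)$. Every such cell has $b/a\le1+2^{-s}$, and hence $1/\mu\le\lambda_s$.

Let $c(\xi)$ equal the mean of $g$ on each of these cells, and zero on $[0,2^{-m}]$. This is an orthogonal projection of $g$, so
\[
\langle c,g\rangle=\|c\|^2\ge1-w-\lambda_sD^2.
\]
Consider the state with amplitudes $2^{-n/2}c(\xi_j)e^{i\tau\xi_j}/\|c\|$. It lies in the span used to define the prepared state, so its overlap is a lower bound for $O$. That overlap is the modulus of
\[
\frac1{\|c\|}\sum_j\int_{I_j}c^*g\,e^{i\tau(\xi-\xi_j)}d\xi.
\]
Write $e^{i\tau(\xi-\xi_j)}=\sigma+\zeta(\xi)$, where $\sigma=\sin\theta/\theta\ge1-\theta^2/6$. On every bin, $\zeta$ has mean zero and mean square $1-\sigma^2\le\theta^2/3$. The term with $\sigma$ contributes $\sigma\|c\|$.

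In the term with $\zeta$, we may subtract from $g$ its mean $g_{\rm bin}$ on each bin, because $c$ is constant there. By the Cauchy--Schwarz inequality, this term is at most $(\theta/\sqrt3)\|g-g_{\rm bin}\|$, with the norm taken on $[2^{-m},1]$. Wirtinger's inequality on the bins gives
\[
\|g-g_{\rm bin}\|\le\frac{2^{-n}}\pi\|g'\|\le\frac{2^{m-n}}\pi D.
\]
This proves \eqref{eq:bound}.

\subsection{Bond dimension and circuits}

The layer $Z_\tau$ does not change any Schmidt rank. A function that is constant on the cells depends only on the first $m+s$ bits, so the other qubits are unentangled.

Cut the register after qubit $\ell\le m+s$. The rows of the amplitude matrix are the restrictions of the function to consecutive blocks of length $2^{-\ell}$. Put $s_0=\lfloor s/2\rfloor$. Every block after the first $2^{s_0}$ lies in $\xi\ge2^{s_0-\ell}$. Such a block is either inside the last cell or in an octave whose cells are dyadic intervals of length at least $2^{s_0-\ell-s}$. Its row is therefore constant on each of $2^{s-s_0}$ equal parts. These rows span at most $2^{s-s_0}$ dimensions, and the rank is at most $2^{s_0}+2^{s-s_0}$.

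For $s=0$ we use the circuit layout of \cite{Qi}. Put the MPS on the first $m$ qubits in canonical form about its central bond. One CNOT gate prepares the two-qubit Schmidt state. Each of the other $m-2$ qubits is then added by an isometry from one qubit to two neighboring qubits, which takes 2 CNOT gates \cite{Iten}. The total is $2m-3$. The two halves proceed in parallel, so $m=8$ gives 13 gates in $1+2\cdot3=7$ layers.

In general, an MPS of bond dimension $\chi$ is prepared with one unitary on $\lceil\log_2\chi\rceil+1$ qubits per site \cite{Schon}. Each takes $\mathcal O(\chi^2)=\mathcal O(2^s)$ CNOT gates \cite{Iten}. This completes the proof of Theorem~\ref{thm:general}.

\subsection{Waveform model and reference phase}

This subsection and the next two prove Theorem~\ref{thm:ranges}. Let $M=m_1+m_2$, $\eta=m_1m_2/M^2$ and $v=(\pi Mf)^{1/3}$, with $M_\odot=4.925491\,\mu$s. The waveform is $h\propto f^{-7/6}e^{i\Psi}$, where, up to a constant \cite{Buonanno,Poisson,Wade},
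\[
\Psi=\frac3{128\eta v^5}\Bigl[1+\varphi_2v^2+\varphi_3v^3+\varphi_4v^4+\varphi_5v^5\ln v
+\varphi_6v^6+\varphi_7v^7-\frac{39}2\tilde\Lambda v^{10}\Bigr].
\]
With both spins equal to 0.05, and with the longer constants shown in decimals,
\begin{align*}
\varphi_2&=\tfrac{3715}{756}+\tfrac{55}9\eta,\qquad
\varphi_3=-16\pi+\tfrac{113-76\eta}{60},\qquad
\varphi_5=\pi\bigl(\tfrac{38645}{252}-\tfrac{65}3\eta\bigr),\\
\varphi_4&=30.10315+53.85913\eta+42.84722\eta^2,\\
\varphi_6&=173.81-3308.32\eta+44.01\eta^2-98.63\eta^3-326.10\ln4v,\\
\varphi_7&=\pi(303.51+250.34\eta-97.94\eta^2).
\end{align*}
The effective deformability is $\tilde\Lambda=\frac{16}{13}[(m_1+12m_2)m_1^4\Lambda_1+(m_2+12m_1)m_2^4\Lambda_2]/M^5$. It lies between 0 and $\frac{16}{13}(1+7\eta-31\eta^2)\Lambda_{\max}$.

Put $y=(f/f_0)^{-1/3}$, $x=y^5$ and $u=(\pi\Mc f_0)^{1/3}$, so that $v=u\eta^{-1/5}/y$. Let $u_0$ be the value of $u$ at the central chirp mass, and write $(u_0/u)^5=1+\delta$ with $|\delta|\le\delta_0$. With $Y_0=\ln y$ and $Y_p=y^p$ for $p=1,2,3$,
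\begin{equation}
\Psi=(1+\delta)C_5y^5+\sum_{p=0}^3(1+\delta)^{p/5}C_p(\eta)Y_p+R-Ty^{-5}+\text{const}.
\label{eq:phase}
\end{equation}
Here
\begin{gather*}
C_5=\frac{3}{128u_0^5},\qquad C_p=\frac{3\eta^{p/5-1}\varphi_{5-p}}{128u_0^p}\quad(p=1,2,3),\qquad C_0=-\frac{3\varphi_5}{128\eta},\\
R=\frac{3(\varphi_6v+\varphi_7v^2)}{128\eta},\qquad T=\frac{117\,u^5\tilde\Lambda}{256\,\eta^2}.
\end{gather*}
The tidal coefficient satisfies $0\le T\le2T_0$, and is largest at the largest chirp mass and the smallest $\eta$. Table~\ref{tab:constants} lists the constants.

Let $\Delta\eta$ be the half-width of $[\eta_{\min},1/4]$. Let $\nu$ be the affine function of $\eta$ that equals $1$ at $\eta_{\min}$ and $-1$ at $1/4$, and write the corresponding endpoint values of $C_p$ as $\bar C_p\pm d_p$. With $a=p/5$,
\begin{multline*}
(1+\delta)^aC_p=\bar C_p+a\delta\bar C_p+\nu d_p\\
+[(1+\delta)^a-1-a\delta]C_p+[C_p-\bar C_p-\nu d_p]+a\delta[C_p-\bar C_p].
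\end{multline*}
Termwise differentiation shows that each $C_p$ is monotone on the range and that $C_p$ and $C_p''$ have constant signs. It also gives $\eta^2|C_p''|\le k_p|C_p|$, with $(k_0,k_1,k_2,k_3)=(2.1,1.44,0.96,0.56)$.

The first two remainders therefore each have one sign, and we subtract the midpoints of their ranges. By Taylor's theorem and the error bound for linear interpolation, the total remainder $\varepsilon_p$ then satisfies
\begin{equation}
|\varepsilon_p|\le\frac14\Bigl[\frac{a(1-a)\delta_0^2}{(1-\delta_0)^2}+\frac{k_p(\Delta\eta)^2}{\eta_{\min}^2}\Bigr](|\bar C_p|+|d_p|)+a\delta_0|d_p|\le e_p.
\end{equation}
The tabulated $e_p$ also cover the rounding of $d_p$.

We define $\Psi_{\rm ref}$ term by term from \eqref{eq:phase}. Its coefficient of $y^5$ is $C_5$, and its coefficient of $Y_p$ is $\bar C_p$ plus the two subtracted midpoints. Its tidal coefficient is $T_0$, and $R$ is evaluated at $u=u_0$ and $\eta=\sqrt{\eta_{\min}}/2$. Then
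\begin{equation}
\Psi-\Psi_{\rm ref}=\delta\,C_5X+\sum_{p=0}^3(\nu d_p+\varepsilon_p)Y_p+\Delta R-\Delta T\,y^{-5}+\text{const},
\label{eq:difference}
\end{equation}
where $|\Delta T|\le T_0$ and
\[
X=y^5+\sum_{p=1}^3\alpha_py^p,\qquad \alpha_p=\frac{p\,\bar C_p}{5C_5}.
\]

\begin{table}[ht]
\centering\small
\caption{\textbf{Constants in the proof of Theorem~\ref{thm:ranges}.} The entries below the middle rule are upper bounds.}
\label{tab:constants}
\begin{tabular}{lcc}
\toprule
 & GW170817 & Subsolar\\
\midrule
$\eta_{\min}$ & $70/289$ & $20/81$\\
$C_5$ & $12215$ & $241998$\\
$\bar C_0,\dots,\bar C_3$ & $-44.30,\ 46.00,\ -512.34,\ 709.70$ & $-43.85,\ 83.27,\ -1682.0,\ 4251.3$\\
$d_0,\dots,d_3$ & $-0.726,\ 0.290,\ -4.811,\ 1.860$ & $-0.282,\ 0.204,\ -6.201,\ 4.329$\\
$b_0$ & $1.292$ & $0.157$\\
interval containing $X'$ & $[1.0143,1.0334]$ & $[1.0052,1.0284]$\\
\midrule
$\delta_0$ & $0.0285$ & $0.0042$\\
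$e_0,\dots,e_3$ & $0.01,\ 0.01,\ 0.12,\ 0.10$ & $0.01,\ 0.01,\ 0.03,\ 0.04$\\
$T_0$ & $0.0083$ & $0.0019$\\
$J$ & $1.019$ & $1.024$\\
$\|\Pi G\|^2$ & $0.0984$ & $0.0511$\\
$|(\Pi G,y^{-5})_*|$ & $2.82$ & $2.15$\\
$P,\ |\Delta\ln u|,\ |\Delta\ln\eta|$ & $0.00929,\ 0.00561,\ 0.01582$ & $0.00498,\ 0.00084,\ 0.00622$\\
$N_1,\ N_2,\ N_3$ & $0.426,\ 0.023,\ 0.023$ & $0.248,\ 0.008,\ 0.004$\\
$w$ & $0.00662$ & $0.01185$\\
$D$ & $0.496$ & $0.291$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The corrected chirp coordinate}

For $2^{-8}\le x\le1$, let $\xi$ be the affine function of $X$ that equals $x$ at both endpoints. At higher frequencies, continue it smoothly and monotonically to zero at the end of the band. The endpoint $x=2^{-8}$ corresponds to $y_8=2^{-8/5}$, or $f\approx557$~Hz.

Let $X'=dX/dx$ and $\partial=x\,d/dx=(y/5)\,d/dy$. In terms of $z=1/y\in[1,2^{8/5}]$, the two ranges have, respectively,
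\begin{align*}
X'&=1+0.020916z^2-0.006711z^3+0.0001506z^4,\\
X'&=1+0.006324z^2-0.001112z^3+0.0000138z^4.
\end{align*}
The first has one critical point in this interval, a maximum near $z=2.23$, and the second is increasing. This gives the intervals in Table~\ref{tab:constants}. In both cases $|\partial X'|\le0.026$.

The slope $d\xi/dx$ is proportional to $X'$ and has mean 1, so $\xi\le x\max(d\xi/dx)$. Consequently
\[
\xi\frac d{d\xi}=\frac{\xi}{x\,d\xi/dx}\,\partial,\qquad
0<\frac{\xi}{x\,d\xi/dx}\le\frac{\max X'}{\min X'}\le J.
\]
The envelope has modulus $|g|\propto x^{-1/10}(X')^{-1/2}$, so $|\partial\ln|g||\le0.113$. Its weight is
\[
|g|^2d\xi=\frac{4y^3dy}{1-y_{\min}^4},
\]
where $y_{\min}$ corresponds to the end of the band. We have $y_8^4\approx0.0118415$, and $y_{\min}^4\approx0.0052599$ at 1024~Hz. These values give the tabulated bounds on $w$, and $1/(1-y_{\min}^4)\le1.0053$.

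Define $(F_a,F_b)=\int_0^14y^3F_aF_b\,dy$, with norm $\|\cdot\|$. A subscript $*$ restricts the integral to $[y_8,1]$. If $r=\Psi-\Psi_{\rm ref}-\tau\xi$ is the phase of the envelope, then
\begin{equation}
D^2\le J^2\bigl(0.113^2+1.0053\,\|\partial r\|_*^2\bigr).
\label{eq:D}
\end{equation}

\subsection{The phase of the envelope}

It remains to choose $\tau$ and bound $\|\partial r\|_*$. Put $G=\sum_pd_p\,\partial Y_p$ and $E=\sum_p\varepsilon_p\,\partial Y_p$, which are cubic polynomials in $y$. For a real number $b$, choose $\tau$ so that $\tau\xi=(\delta C_5-b)X+\text{const}$. Equation~\eqref{eq:difference} gives
\[
\partial r=\nu G+E+b\,\partial X+\partial\Delta R+\Delta T\,y^{-5}.
\]

Let $\Pi$ be the orthogonal projection onto the complement of $y^5$, in the inner product on $[0,1]$. Since $(y^p,y^q)=4/(p+q+4)$,
\begin{equation}
(\Pi y^p,\Pi y^q)=\frac{4(5-p)(5-q)}{(p+q+4)(p+9)(q+9)},
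\label{eq:gram}
\end{equation}
and $\Pi G=G+b_0y^5$ with $b_0=-\frac72(G,y^5)$. Choose $b$ to make $\nu G+E+b\,\partial X$ orthogonal to $y^5$. The tabulated coefficients give $(\partial X,y^5)\ge2/7$ and $|(E,y^5)|\le0.04$, so $|b|\le b_0+0.14<1.5$. With this choice,
\[
\|\partial r\|_*\le
\underbrace{\|\nu\Pi G+\Delta T\,y^{-5}\|_*}_{N_1}
+\underbrace{\|\Pi(E+b\,\partial X)\|}_{N_2}
+\underbrace{\|\partial\Delta R\|_*}_{N_3}.
\]

\emph{Mass ratio and tides.} Expanding the first norm gives
\[
N_1^2\le\|\Pi G\|^2+2T_0|(\Pi G,y^{-5})_*|+T_0^2\|y^{-5}\|_*^2.
\]
The first term follows from \eqref{eq:gram}. For the second, $(y^p,y^{-5})_*\approx8.126$, $4.436$, $2.680$, $1.782$ and $0.988$ for $p=0,1,2,3$ and $5$. For the third, $\|y^{-5}\|_*^2=\frac23(2^{48/5}-1)<516.7$. Thus $N_1\le0.426$ and $0.248$ in the two ranges.

\emph{Remainders.} By \eqref{eq:gram}, the norms $\|\Pi\partial Y_p\|$ are at most $0.1112$, $0.0654$, $0.0772$ and $0.0633$ for $p=0,1,2,3$. With $\alpha_0=0$,
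\[
N_2\le\sum_{p=0}^3(e_p+1.5|\alpha_p|)\,\|\Pi\partial Y_p\|,
\]
which is at most $0.023$ and $0.008$.

\emph{The 3PN and 3.5PN terms.} We have $\partial R=-S/(5y)$, where
\[
S=P(\varphi_6-326.10+2\varphi_7v),\qquad P=\tfrac3{128}u\eta^{-6/5}.
\]
Differentiation at fixed $y$ gives
\[
\frac{\partial S}{\partial\ln u}=P(A_1-326.10\ln4v+B_1v),\qquad
\frac{\partial S}{\partial\ln\eta}=P(A_2+391.31\ln4v-B_2v).
\]
The four coefficients depend only on $\eta$. On both ranges,
\[
A_1\in[-1305,-1278],\quad B_1\in[4503,4524],\quad A_2\in[407,413],\quad B_2\in[2843,2851],
\]
and $0.052\le v\le0.291$ for $y_8\le y\le1$. The first bracket is convex in $v$ and the second is concave. Evaluating them at the endpoints and at their single critical points bounds their moduli by 580 and 370. The mean value theorem and $\|y^{-1}\|_*<1.336$ now give
\[
N_3\le\frac{1.336}5\,\max P\,\bigl(580|\Delta\ln u|+370|\Delta\ln\eta|\bigr),
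\]
where the differences are measured from the reference values. This is at most $0.023$ and $0.004$.

Altogether $\|\partial r\|_*\le0.472$ and $0.260$, and \eqref{eq:D} gives $D\le0.496$ and $0.291$. The factor $\sqrt{1-w-\lambda_0D^2}$ is then at least $0.9907$ and $0.9920$. Finally,
\[
|\tau|\le(|\delta|C_5+1.5)\max X',
\]
which gives the bounds on $|\tau|$ in Table~\ref{tab:results}. Substitution in \eqref{eq:bound} with $m=8$ and $s=0$ yields each listed overlap. For example, GW170817 on 12 qubits has $\theta\le362/8192$, so
\[
O\ge0.99967\times0.9907-0.00026>0.990.
\]
This proves Theorem~\ref{thm:ranges}. Adding 0.3 to $\|\partial r\|_*$ in \eqref{eq:D} gives the tolerance stated in the Discussion.

\subsection{Lower bound on the bond dimension}

To prove Theorem~\ref{thm:lower}, cut the register after qubit $\ell$, and put $K=2^\ell$ and $U=2^{n-\ell}\ge K$. Let $\rho_\tau$ be the reduced state of the first $\ell$ qubits. The fidelity with a state of Schmidt rank $\chi$ is at most the sum of the $\chi$ largest eigenvalues of $\rho_\tau$. By the Cauchy--Schwarz inequality, $F^2\le\chi\operatorname{Tr}\rho_\tau^2$.

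Write $j2^{-n}=a+t$, where $a$ is a multiple of $1/K$ and $0\le t<1/K$. Then $\operatorname{Tr}\rho_\tau^2$ is a sum of $2^{2n}$ terms indexed by $(a,a',t,t')$. Each is a constant of modulus at most $\beta^22^{-2n}$, multiplied by $e^{i\tau\Delta}$, where
\[
\Delta=\Xi(a+t)-\Xi(a'+t)-\Xi(a+t')+\Xi(a'+t').
\]
Since $\Xi''$ has constant sign, $|\Delta|\ge\kappa|a-a'||t-t'|$.

Average $\tau$ with the triangular density on $[-\tau_0,\tau_0]$. The mean of $e^{i\tau\Delta}$ is
\[
\frac{\sin^2(\tau_0\Delta/2)}{(\tau_0\Delta/2)^2}\le\min\Bigl\{1,\frac4{(\tau_0\Delta)^2}\Bigr\}.
\]
For $|a-a'|=k/K>0$ and $|t-t'|=q2^{-n}>0$, this is at most $\min\{1,L_k^2/q^2\}$, with $L_k=2K^2U/(\kappa\tau_0k)$. The sum of this bound over $q\ge1$ is at most its integral over $q>0$, which is $2L_k$. Its average over $t'$, including $t'=t$, is therefore at most $(1+4L_k)/U$. Averaging also over $a'$, and bounding the terms with $a'=a$ by 1, we obtain
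\[
\frac{F^2}\chi\le\beta^2\Bigl(\frac1K+\frac1U+\frac{16K}{\kappa\tau_0}\sum_{k=1}^{K-1}\frac1k\Bigr).
\]
The harmonic sum is at most $\ell$, and $U\ge K$. This proves the theorem.

\subsection*{Data and code availability}
No data or code were produced. All numerical values are evaluations of the formulas above.

\end{document}
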